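# The local–global conjecture and the complexity of scheduling with power costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the single-machine problem $1\|\sum w_jC_j^\beta$. Bansal, Dürr, Thang and Vásquez conjectured that local precedence implies global precedence for every $\beta>0$, and proved this for $\beta\ge1$. We prove the conjecture in full. In the natural extension to real exponents, we show that it holds exactly when $\beta\ge-1$. The proof gives a general criterion in terms of the Schwarzian derivative of the cost function. We also settle the complexity question left open in that paper: the problem is NP-hard for every fixed rational $\beta\neq1$. In particular, $1\|\sum w_jC_j^2$ is NP-complete.

## 1. Introduction

Let $f:(0,\infty)\to\mathbb R$ be of class $C^4$ with $f'>0$. Each job $j$ has a length $p_j>0$ and a weight $w_j>0$. A schedule is an order of the jobs, processed from time $0$ without idle time. Its cost is $F=\sum_j w_jf(C_j)$, where $C_j$ is the completion time of $j$. The main examples are

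$$f_\beta(t)=t^\beta/\beta\quad(\beta\ne0),\qquad f_0(t)=\log t .$$

For $\beta>0$ this is $1\|\sum w_jC_j^\beta$. For $\beta=-1$ it is the airplane refueling problem.

Write $\langle x,y\rangle=f(y)-f(x)$. If the adjacent pair $ji$ starts at time $t$, replacing it by $ij$ lowers the cost by

$$e(t)=w_i\langle t+p_i,\,t+p_i+p_j\rangle-w_j\langle t+p_j,\,t+p_i+p_j\rangle .$$

We use three notions.

- **Local precedence** $i\prec_\ell j$ means that $e(t)>0$ for all $t\ge0$.
- **Global precedence** $i\prec_g j$ means that $i$ precedes $j$ in every optimal schedule of every instance containing both jobs.
- The function $f$ has the **interval property** if a schedule $AjBiD$ is never optimal when $e>0$ on $[p(A),p(A)+p(B)]$. Here $A,B,D$ are job sequences and $p(\cdot)$ is total length.

Any starting time $t>0$ can be simulated by adding a job of length $t$ that is so heavy that it must come first. Hence $i\prec_g j$ always implies $i\prec_\ell j$. The interval property gives the converse. The *local–global conjecture* [1, 2] asserts the converse for $f_\beta$ with $\beta>0$.

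### Previous results

**Precedence.** Extending work of Höhn and Jacobs [4] on $\beta=2$, Bansal et al. [1] proved that $i\prec_\ell j$ implies $i\prec_g j$ in each of the following cases:

- $\beta\ge1$;
- $\beta>0$ and $p_i\le p_j$;
- $0<\beta<1$, $p_i>p_j$ and $w_i/w_j\ge(p_i/p_j)^{2-\beta}$.

They left the rest of the range $0<\beta<1$ open, and asked which other cost functions satisfy the implication. They also showed that the interval property fails for $\beta=2$. Vásquez [11] proved the interval property for $\beta=-1$; see also [7].

**Complexity.** Smith's rule [9] solves the case $\beta=1$. Exact algorithms for $\beta=2$ go back to Townsend [10]. For general nonnegative nondecreasing costs there is a PTAS [8], and the problem is strongly NP-hard for piecewise linear costs [5]. Very recently, Harks [3] proved NP-completeness for $\beta=-1$. To my knowledge, hardness was not known for any positive exponent.

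### New results

**Theorem 1.** For the cost $f_\beta$, the equivalence $i\prec_\ell j\iff i\prec_g j$ holds for all pairs of jobs if and only if $\beta\ge-1$. For $-1\le\beta\le1$, the function $f_\beta$ has the interval property.

Thus the conjecture is true. In the previously open case $0<\beta<1$, $p_i>p_j$, the exact criterion is

$$i\prec_g j\iff \frac{w_i}{w_j}>\frac{(p_i+p_j)^\beta-p_j^\beta}{(p_i+p_j)^\beta-p_i^\beta}.$$

Theorem 1 rests on a general statement. Put $\psi=f''/f'$, and let $Sf=\psi'-\psi^2/2$ be the Schwarzian derivative of $f$.

**Theorem 2.** Suppose that $f'$ is log-convex, that is, $\psi$ is nondecreasing. Then $f$ has the interval property if and only if $Sf$ is nonincreasing.

**Theorem 3.** Fix a rational $\beta\ne1$. Given positive integer lengths and weights and a rational $\theta$, all in binary, it is NP-hard to decide whether some schedule has $\sum w_jf_\beta(C_j)\le\theta$. For every integer $\beta\ge2$ the problem is NP-complete.

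The proof of Theorem 3 uses Harks's idea of shifting the jobs far from the origin, so that a quadratic ordering objective $Q$ appears in a Taylor expansion. For $\beta<1$ one must minimize $Q$, and his gadget applies. For $\beta>1$ one must *maximize* $Q$. This needs a different reduction, which is the main content of Section 4.

## 2. Sufficiency in Theorem 2

In this section $\psi$ is nondecreasing. For an interval $I=[x,y]\subset(0,\infty)$ with $x<y$, write $\langle I\rangle=\langle x,y\rangle$.

**Lemma 4.** Let $I=[x,y]$ and $J=[x',y']$ with $x\le x'$ and $y\le y'$. Then $\langle J+s\rangle/\langle I+s\rangle$ is nondecreasing in $s\ge0$.

*Proof.* The derivative of $\log\langle I+s\rangle$ is $\mu(x+s,y+s)$, where

$$\mu(x,y)=\frac{\int_x^y\psi f'}{\int_x^y f'}.$$

This is a weighted average of the nondecreasing function $\psi$ over $[x,y]$, so it is nondecreasing in each endpoint. ∎

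The next lemma is a form of Sturm's comparison theorem. Define

$$G(x,y)=\frac{\langle x,y\rangle}{\sqrt{f'(x)f'(y)}},\qquad R_s(x,y)=\frac{G(x+s,y+s)}{G(x,y)}.$$

**Lemma 5.** If $Sf$ is nonincreasing and $s\ge0$, then $R_s(x,y)$ does not decrease when the interval $[x,y]$ is enlarged.

*Proof.* Differentiation shows that $(f')^{-1/2}$ and $f\cdot(f')^{-1/2}$ both solve $u''=-\frac12(Sf)u$. So $G$ solves this equation in each variable separately.

Fix one of the variables and call the other $t$. Let $u(t)$ and $\tilde u(t)$ denote $G(x,y)$ and $G(x+s,y+s)$. Both are positive when $x<y$ and vanish when $x=y$. The Wronskian $\tilde u'u-\tilde uu'$ therefore vanishes when $x=y$, and its derivative is

$$\tfrac12\big(Sf(t)-Sf(t+s)\big)\,u\tilde u\ \ge 0.$$

On $x<y$, the Wronskian is thus nonnegative if the free variable is $y$, and nonpositive if it is $x$. Hence $R_s=\tilde u/u$ is nondecreasing in $y$ and nonincreasing in $x$. ∎

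**Lemma 6 (key inequality).** Suppose that $Sf$ is nonincreasing. For $0<p<P$, $L>0$ and $T=L+p+P$,

$$\langle L,L+P\rangle\,\langle p,P\rangle\,\langle p+P,T\rangle\ \ge\ \langle L+p,L+P\rangle\,\langle p,p+P\rangle\,\langle P,L+P\rangle. \tag{K}$$

*Proof.* First let $L\le P$. Apply Lemma 4 with $I=[p,P]$, $J=[p,p+P]$, $s=L$. Apply it again with $I=[L,L+P]$, $J=[P,L+P]$, $s=p$. This gives

$$\frac{\langle L+p,T\rangle}{\langle L+p,L+P\rangle}\ge\frac{\langle p,p+P\rangle}{\langle p,P\rangle},\qquad
\frac{\langle p+P,T\rangle}{\langle L+p,T\rangle}\ge\frac{\langle P,L+P\rangle}{\langle L,L+P\rangle}.$$

The product of these inequalities is (K).

Now let $L>P$. Apply Lemma 5 to $[p,P]\subset[p,p+P]$ with $s=L-p$. Apply it again to $[L,L+P-p]\subset[P,L+P]$ with $s=p$. This gives

$$\frac{G(L,L+P)}{G(p,p+P)}\ge\frac{G(L,L+P-p)}{G(p,P)},\qquad
\frac{G(p+P,T)}{G(P,L+P)}\ge\frac{G(L+p,L+P)}{G(L,L+P-p)}.$$

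The product is (K) with every bracket replaced by $G$. Restoring the square roots multiplies the ratio of the left side to the right side by

$$\left(\frac{f'(L)\,f'(L+p+P)}{f'(L+p)\,f'(L+P)}\right)^{1/2}.$$

This factor is at least $1$ because $f'$ is log-convex. ∎

**Proof of sufficiency.** Suppose that $AjBiD$ is optimal and that $e>0$ on $[p(A),p(A)+p(B)]$. We only rearrange the block $jBi$. So we may discard $A$ and $D$ and replace $f$ by $f(p(A)+\cdot)$, which satisfies the same hypotheses.

Normalize $w_i=1$ and write

$$r=w_j,\quad p=p_j,\quad P=p_i,\quad L=p(B),\quad T=L+p+P.$$

Since $e(0)>0$, the sequence $B$ is nonempty. For $h\in B$, let $t_h\in(0,L]$ be the total length of $B$ up to and including $h$.

*Case 1: $P\le p$.* This is essentially the argument of [1]. Put

$$X=F(jiB)-F(jBi)=\sum_hw_h\langle t_h+p,t_h+p+P\rangle-\langle p+P,T\rangle,$$
$$Y=F(ijB)-F(iBj)=\sum_hw_h\langle t_h+P,t_h+p+P\rangle-r\langle p+P,T\rangle.$$

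Optimality gives $X\ge0$. If $r\le1$, then $Y\ge X$ term by term. If $r>1$, then $e(t_h)>0$ gives $Y\ge rX\ge X$. In both cases

$$F(jBi)-F(iBj)=e(0)+Y-X>0,$$

a contradiction.

*Case 2: $p<P$.* Put

$$U=\sum_hw_h\langle t_h,t_h+p\rangle,\qquad V=\sum_hw_h\langle t_h+p,t_h+P\rangle,\qquad z=\langle P,T\rangle-r\langle p,T\rangle.$$

Direct subtraction gives

$$F(iBj)-F(jBi)=V-z,\qquad F(Bij)-F(jBi)=\langle P,L+P\rangle-z-U. \tag{1}$$

The condition $e(0)>0$ says that $r<r_0:=\langle P,p+P\rangle/\langle p,p+P\rangle$. Therefore

$$z>z_0:=\langle P,T\rangle-r_0\langle p,T\rangle=\frac{\langle p,P\rangle\langle p+P,T\rangle}{\langle p,p+P\rangle}.$$

The last equality is the identity $(a+b)(b+c)-b(a+b+c)=ac$, applied to $a=\langle p,P\rangle$, $b=\langle P,p+P\rangle$ and $c=\langle p+P,T\rangle$.

Let $x=\langle L,L+p\rangle$ and $y=\langle L+p,L+P\rangle$. Then (K) is exactly the statement

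$$(x+y)z_0\ge y\langle P,L+P\rangle. \tag{2}$$

By Lemma 4, $\langle t_h+p,t_h+P\rangle/\langle t_h,t_h+p\rangle\le y/x$ for every $h$. Hence $xV\le yU$. Combining this with (1), (2) and $z>z_0$, we get

$$x\big(F(iBj)-F(jBi)\big)+y\big(F(Bij)-F(jBi)\big)\le y\langle P,L+P\rangle-(x+y)z<0.$$

So $iBj$ or $Bij$ is strictly cheaper than $jBi$, a contradiction. ∎

## 3. Necessity, and the proof of Theorem 1

Every failure of (K) yields a counterexample.

**Lemma 7.** Let $\psi$ be nondecreasing, and suppose that (K) fails for some $0<p<P$ and $L>0$. Then there are jobs $i,j,k$ with $i\prec_\ell j$ whose unique optimal order is $jki$.

*Proof.* Take $p_i=P$, $p_j=p$, $p_k=L$, $w_i=1$ and $w_j=r$. Use the notation of Case 2 with $B=k$, so that $U=w_kx$ and $V=w_ky$.

Since (2) fails, we can choose $r>0$ slightly below $r_0<1$ so that $(x+y)z<y\langle P,L+P\rangle$. Note that $z>z_0>0$. We can then choose $w_k$ with

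$$\frac zy<w_k<\frac{\langle P,L+P\rangle-z}{x}.$$

By (1), $jki$ is strictly cheaper than $ikj$ and $kij$.

We have $e(0)>0$. Lemma 4 with $I=[p,p+P]$ and $J=[P,p+P]$ then gives $e(t)>0$ for all $t\ge0$. So $i\prec_\ell j$, and neither $jik$ nor $kji$ is optimal.

It remains to exclude $ijk$. From $e(0)>0$ and $e(L)>0$, respectively,

$$w_ky>z=e(0)+(1-r)\langle p+P,T\rangle>(1-r)\langle p+P,T\rangle,$$
$$(1-r)\langle L+P,T\rangle>ry.$$

Multiplying and cancelling $(1-r)y$ gives

$$F(ijk)-F(ikj)=w_k\langle L+P,T\rangle-r\langle p+P,T\rangle>0.\qquad∎$$

**Proof of necessity in Theorem 2.** Suppose that $f$ has the interval property, and fix $a>0$. By Lemma 7, with a heavy initial job of length $a$ added, (K) holds for the shifted function $f(a+\cdot)$. We work with this function, which is $C^4$ near $0$.

Fix $P$ and $L$. Let $\Phi(p)$ be the logarithm of the left side of (K) divided by the right side. Then $\Phi(0)=0$ and $\Phi\ge0$ on $[0,P)$. Hence

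$$0\le\Phi'(0)=\mu(P,L+P)-\mu(0,P)-\frac{f'(0)}{\langle0,P\rangle}+\frac{f'(L)}{\langle L,L+P\rangle}.$$

We have $f'(t)/\langle t,t+P\rangle=1/P-\psi(t)/2+O(P)$. Letting $P\to0$ therefore gives

$$\mu(0,L)\ge\tfrac12\big(\psi(0)+\psi(L)\big).$$

Return to the unshifted $f$ and put $\chi=\psi\circ f^{-1}$. Since $a$ and $L$ were arbitrary, the mean of $\chi$ over any compact interval is at least the average of its two endpoint values. This fails on any interval where $\chi''>0$, so $\chi''\le0$ everywhere. Finally,

$$\chi''\circ f=\frac{\psi''-\psi\psi'}{(f')^2}=\frac{(Sf)'}{(f')^2},$$

so $Sf$ is nonincreasing. ∎

**Proof of Theorem 1.** For $f_\beta$ we have

$$\psi(t)=\frac{\beta-1}{t},\qquad Sf_\beta(t)=\frac{1-\beta^2}{2t^2}.$$

For $-1\le\beta\le1$, Theorem 2 gives the interval property. For $\beta>1$, the equivalence is the main theorem of [1].

Now let $\beta=-\gamma$ with $\gamma>1$. Then $\psi$ is increasing, so by Lemma 7 it suffices to show that (K) fails somewhere. Suppose that (K) always holds. Take $p=1$ and let $L\to\infty$. We obtain

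$$\frac{P}{P-1}\,(1-P^{-\gamma})\,(1+P)^{-\gamma}\ge\big(1-(1+P)^{-\gamma}\big)P^{-\gamma}.$$

Letting $P\to1$ gives $1+\gamma\ge2^\gamma$, which is false for $\gamma>1$. ∎

For example, when $\beta=-2$, take the (length, weight) pairs $i=(2,20)$, $j=(1,3)$ and $k=(9,1200)$. Then $i\prec_\ell j$, but the unique optimal order is $jki$.

## 4. NP-hardness

This section is independent of Sections 2 and 3. We reduce from PARTITION [6]: given positive integers $c_1,\dots,c_n$, are there signs $\sigma_g\in\{\pm1\}$ with $\sum_g\sigma_gc_g=0$?

For an order $\pi$ of jobs of total length $W$, define

$$M_j=C_j-\frac{p_j}2-\frac W2,\qquad Q(\pi)=\sum_jp_j^2M_j^2.$$

Thus $M_j$ is the midpoint of job $j$, measured from the centre of the schedule. Given rational lengths and a rational $K$, the problem MIN-Q asks whether some order has $Q\le K$. The problem MAX-Q asks whether some order has $Q\ge K$.

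MIN-Q is NP-hard by the following result.

**Lemma 8 (Harks [3, Lemma 3.1]).** Let $c_1,\dots,c_n$ be positive integers with even sum $2b$. Put $q=\sum c_g^2$ and $L=2bq+1$. Jobs of lengths $c_1,\dots,c_n,L$ have an order with $Q\le q(L/2+b)^2$ if and only if the PARTITION instance is solvable.

We first prove that MAX-Q is NP-hard, by way of a sign-selection problem. We then transfer both results to $f_\beta$.

### 4.1 A sign-selection problem

Let $t_k=\sum_{l=1}^k(2l-1)^2$. For $v\in\mathbb R^N$, put $s_k=v_k+\dots+v_N$ and $s_{N+1}=0$. Define

$$E(v)=\sum_{k=1}^N(2k-1)^2s_k^2=\sum_{k,l=1}^Nt_{\min(k,l)}\,v_kv_l. \tag{3}$$

**Lemma 9.** Given positive integers $a_1,\dots,a_N$ and an integer $K$, it is NP-hard to decide whether some $v$ with all $v_k\in\{\pm a_k\}$ has $E(v)\le K$.

*Proof.* We use three coordinates for each PARTITION item. A large vector locks their three signs together. A small perturbation then makes any two triples interact through the product of their items.

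*Construction.* Let $N=3n$. Block $g$ consists of the indices $k-1,k,k+1$, where $k=3g-1$. Put $A_g=t_k-t_{k-1}$ and $B_g=t_{k+1}-t_k$. Define two vectors supported on this block:

$$b^g=(B_g,\,-A_g-B_g,\,A_g),\qquad d^g=\frac{c_g}{A_g}\,(t_k-1,\ 1-t_{k-1},\ 0).$$

They satisfy

$$\sum_lb^g_l=\sum_lt_lb^g_l=0,\qquad \sum_ld^g_l=\sum_lt_ld^g_l=c_g. \tag{4}$$

Let $b=\sum_g b^g$, $d=\sum_g d^g$ and $D=\lceil\|b\|_1+\|d\|_1\rceil$. Set

$$\eta=\frac1{12\,t_ND^2},\qquad z^g=b^g+\eta d^g,\qquad z=\sum_gz^g.$$

All entries of $z$ are nonzero. For $\varepsilon\in\{\pm1\}^N$, let $\varepsilon z$ denote the entrywise product. Call $\varepsilon$ *coherent* if it is constant on each block.

*Every minimizer of $E(\varepsilon z)$ is coherent.* First consider $v=\varepsilon b$. Dropping the subscript $g$, the three terms of the first sum in (3) that belong to block $g$ add up to

$$(2k-3)^2s_{k-1}^2+As_k^2+Bs_{k+1}^2
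=(2k-3)^2s_{k-1}^2+\frac{(As_k+Bs_{k+1})^2}{A+B}+AB(A+B).$$

Here we used $(s_k-s_{k+1})^2=(A+B)^2$. It follows that

$$E(\varepsilon b)\ge E_0:=\sum_gA_gB_g(A_g+B_g).$$

If $\varepsilon$ is coherent, then $(s_{k-1},s_k,s_{k+1})=\pm(0,-B,A)$ in every block, so equality holds. Conversely, equality forces $s_{3g-2}=0$ for all $g$. Then every block of $\varepsilon b$ sums to zero, which is possible only if $\varepsilon$ is coherent. By integrality, every incoherent $\varepsilon$ has $E(\varepsilon b)\ge E_0+1$.

The second expression in (3) gives

$$|E(\varepsilon z)-E(\varepsilon b)|\le t_N(2\eta+\eta^2)D^2\le\tfrac14$$

for every $\varepsilon$. This proves the claim.

*Coherent signs encode PARTITION.* For $g<h$, (4) gives

$$\sum_{k,l}t_{\min(k,l)}z^g_kz^h_l=\Big(\sum_kt_kz_k^g\Big)\Big(\sum_lz_l^h\Big)=\eta^2c_gc_h.$$

Consequently,

$$E\Big(\sum_g\sigma_gz^g\Big)=K_0+\eta^2\Big(\sum_g\sigma_gc_g\Big)^2,\qquad K_0:=\sum_g\big(E(z^g)-\eta^2c_g^2\big).$$

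So $\min_\varepsilon E(\varepsilon z)\le K_0$ if and only if the PARTITION instance is solvable.

Let $m$ be the least common denominator of the entries of $z$. Take $a_k=m|z_k|$ and $K=\lfloor m^2K_0\rfloor$. All these numbers are computable in polynomial time. ∎

### 4.2 Maximizing Q

**Lemma 10.** MAX-Q is NP-hard.

*Proof.* Take an instance from Lemma 9. Let $\Lambda=\sum a_k\ge N$ and $\delta=1/(1000\Lambda^7)$. For each $k=1,\dots,N$, create a pair of jobs with lengths $k+\delta a_k$ and $k-\delta a_k$.

Put $\rho_k=k(k+1)/2$. Measured from its centre, every schedule occupies $[-\rho_N,\rho_N]$. Call an order *nested* if its pair labels read

$$N,\,N-1,\dots,1,\,1,\dots,N-1,\,N.$$

*Every maximizer of $Q$ is nested.* First replace $\delta$ by $0$. Let $p(t)$ be the length of the job running at centred time $t$. Then

$$Q+\frac1{12}\sum_jp_j^4=\int_{-\rho_N}^{\rho_N}p(t)\,t^2\,dt=\sum_{k=1}^N\int_{\{p(t)\ge k\}}t^2\,dt.$$

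The set $\{p(t)\ge k\}$ has measure $2(\rho_N-\rho_{k-1})$. Among subsets of $[-\rho_N,\rho_N]$ of this measure, the integral of $t^2$ is maximized only by $\{\rho_{k-1}\le|t|\le\rho_N\}$, up to null sets. All $N$ maxima are attained together exactly by the nested orders. Since $4Q$ is an integer, every other order falls short by at least $1/4$.

Now let the perturbation parameter grow from $0$ to $\delta$, keeping the order fixed. Throughout, $0<p_j\le2N$ and $|M_j|\le N^2$. The derivatives of $p_j$ and $M_j$ with respect to the parameter are at most $\Lambda$ in absolute value. So $Q$ changes by at most

$$2N(4N^5+8N^4)\Lambda\delta\le24\Lambda^7\delta<\tfrac18.$$

This proves the claim.

*The value of a nested order.* A nested order is specified by a vector $v$ with $v_k\in\{\pm a_k\}$, where the left job of pair $k$ has length $k+\delta v_k$. Put $u_k=s_k+s_{k+1}$. The two jobs of pair $k$ occupy

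$$[-\rho_k+\delta s_{k+1},\,-\rho_{k-1}+\delta s_k]\quad\text{and}\quad[\rho_{k-1}+\delta s_k,\ \rho_k+\delta s_{k+1}].$$

Their midpoints are $(\mp k^2+\delta u_k)/2$. Their joint contribution to $Q$ is therefore

$$\tfrac14(k+\delta v_k)^2(k^2-\delta u_k)^2+\tfrac14(k-\delta v_k)^2(k^2+\delta u_k)^2
=\frac{k^6}2+\frac{\delta^2}2\big(k^4v_k^2+k^2u_k^2-4k^3u_kv_k\big)+\frac{\delta^4}2u_k^2v_k^2.$$

We have $u_kv_k=s_k^2-s_{k+1}^2$ and $u_k^2=2s_k^2+2s_{k+1}^2-v_k^2$. So the bracket multiplying $\delta^2/2$ equals

$$(k^4-k^2)a_k^2+(2k^2-4k^3)s_k^2+(2k^2+4k^3)s_{k+1}^2.$$

After summing over $k$, the coefficient of $s_k^2$ is

$$2k^2-4k^3+2(k-1)^2+4(k-1)^3=-2(2k-1)^2.$$

Hence

$$Q=Q_0-\delta^2E(v)+\frac{\delta^4}2\sum_ku_k^2v_k^2,\qquad Q_0:=\frac12\sum_k\big(k^6+\delta^2(k^4-k^2)a_k^2\big).$$

The $\delta^4$ term is nonnegative and at most $2\delta^4\Lambda^4<\delta^2$. Since $E(v)$ and $K$ are integers,

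$$\max Q\ge Q_0-\delta^2K\iff\min_v E(v)\le K.\qquad∎$$

### 4.3 From Q to power costs

Fix a rational $\beta\ne1$, and put $f=f_\beta$ and $\alpha=\beta-1$. The next lemma extends the expansion that Harks used for $\beta=-1$.

**Lemma 11.** There is a positive integer $\kappa$, depending only on $\beta$, with the following property. Let the $p_j$ be positive integers with sum $W$, and set

$$Z=\kappa W^6,\qquad w_j=p_j-\frac{\alpha p_j^2}{2Z}+\frac{\alpha(2\alpha+1)p_j^3}{12Z^2},\qquad\lambda=\frac{1-\beta}4Z^{\beta-3}.$$

Then all $w_j$ are positive. Moreover, there is a number $\Gamma$ such that every order $\pi$ satisfies

$$\Big|\sum_jw_jf(Z-W/2+C_j)-\Gamma-\lambda Q(\pi)\Big|\le\frac{|\lambda|}8.$$

*Proof.* Assume $\kappa\ge4$. All implied constants depend only on $\beta$. For $|m|\le W/2$, let

$$h_j(m)=w_jf(Z+m+p_j/2)-\int_{Z+m-p_j/2}^{Z+m+p_j/2}f(t)\,dt.$$

The shifted job intervals tile $[Z-W/2,Z+W/2]$. So the sum in the lemma equals $\sum_jh_j(M_j)$ plus a quantity independent of the order.

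Write $p=p_j$ and $\tau=Z+m+p/2$. Since $f'(t)=t^\alpha$,

$$h_j'(m)=\tau^\alpha\Big(w_j-\int_0^p(1-u/\tau)^\alpha\,du\Big).$$

Taylor's formula, together with $1/\tau=1/Z-(m+p/2)/Z^2+O(W^2/Z^3)$, gives

$$\int_0^p(1-u/\tau)^\alpha du=p-\frac{\alpha p^2}{2\tau}+\frac{\alpha(\alpha-1)p^3}{6\tau^2}+O\Big(\frac{W^4}{Z^3}\Big)
=w_j+\frac{\alpha p^2m}{2Z^2}+O\Big(\frac{W^4}{Z^3}\Big).$$

Also $\tau^\alpha=Z^\alpha(1+O(W/Z))$. Hence

$$h_j'(m)=\lambda\big(2p_j^2m+O(W^4/Z)\big).$$

Integrate from $0$ to $M_j$ and sum over the at most $W$ jobs:

$$\sum_jh_j(M_j)=\sum_jh_j(0)+\lambda\big(Q(\pi)+O(W^6/Z)\big).$$

For large $\kappa$, the error is at most $|\lambda|/8$ and $w_j=p_j(1+O(W/Z))$ is positive. ∎

**Proof of Theorem 3.** If $\beta<1$, then $\lambda>0$ and we start from an instance of MIN-Q. If $\beta>1$, then $\lambda<0$ and we start from an instance of MAX-Q.

The function $Q$ is homogeneous of degree four in the lengths, so we may scale the instance to make all lengths even integers. Then $Q$ takes integer values, and we may round the threshold $K$ to an integer.

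Give the jobs the weights of Lemma 11. Add a job $0$ with

$$p_0=Z-W/2,\qquad w_0=1+(2Z)^{1+\lceil|\alpha|\rceil}\sum_{j\ne0}w_j.$$

All completion times lie in $[1,2Z]$, and on this interval $\max f'/\min f'=(2Z)^{|\alpha|}$. If job $0$ is not first, moving it to the front saves at least $w_0\min f'$ on job $0$. It adds at most $2Z\max f'\cdot\sum_{j\neq0}w_j$ on the other jobs, which is smaller. So job $0$ is first in every optimal schedule, and we need only consider such schedules.

Let $F(\pi)$ be the cost of job $0$ followed by $\pi$, and fix any reference order $\pi_0$. By Lemma 11,

$$\big|F(\pi)-F(\pi_0)-\lambda\big(Q(\pi)-Q(\pi_0)\big)\big|\le|\lambda|/4.$$

Compute a rational $\theta$ within $|\lambda|/8$ of

$$F(\pi_0)+\lambda\big(K-Q(\pi_0)\big)+|\lambda|/2.$$

This takes polynomial time, since it only requires fixed rational powers, or logarithms, of integers to polynomially many bits.

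Because $Q(\pi)$ and $K$ are integers,

$$F(\pi)\le\theta\iff\lambda Q(\pi)\le\lambda K.$$

The right side is the MIN-Q condition when $\beta<1$ and the MAX-Q condition when $\beta>1$. Finally, multiply the weights and $\theta$ by a common denominator of the weights. Lemmas 8 and 10 now give NP-hardness.

For integer $\beta\ge2$, the cost of a schedule can be computed exactly in polynomial time, so the problem is also in NP. ∎

The reduction uses numbers of exponential magnitude, so it proves NP-hardness in the ordinary sense. It does not decide whether these problems are strongly NP-hard.
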